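\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\title[]{Gaussian noise is the least favourable noise for covariance estimation in the random matrix regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}[section]
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{A-\arabic{assumption}}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\re}{Re}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\MI}{\mathsf{I}}

\begin{document}

\begin{abstract}
We consider the estimation of the covariance matrix $B\in\mathbb{C}^{N\times N}$ of a Gaussian signal of arbitrary rank from $n=O(N)$ snapshots in additive noise. We prove that, among all noise distributions with a given covariance, the Gaussian one is asymptotically the least informative. This holds for every prior on $B$ and every feature of $B$. It requires only two moments of the noise, allows any dependence between its coordinates, and fails in dimension one. It follows that the minimax Frobenius risk over any class of signal covariances is at most its Gaussian value, up to $o(N)$ extra snapshots and an $o(1)$ error. For elliptical noise and known signal power, a single estimator achieves this for all radial laws. We also give a necessary and sufficient condition for one compound-Gaussian noise to be more informative than another.
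\end{abstract}

\maketitle

\section{Introduction}

Many methods of array processing begin by estimating the covariance matrix of a signal from noisy snapshots. When the number $n$ of snapshots is comparable to their dimension $N$, and the rank of the signal is also of order $N$, this matrix cannot in general be estimated consistently. The question is then how small the error can be made. In white Gaussian noise, the benchmark is the nonlinear shrinkage formula of Ledoit and P\'ech\'e \cite{LP}.

Real noise is often impulsive, and the usual response is a robust estimator such as Maronna's \cite{Maronna}. Its random matrix behaviour was described by Couillet, Pascal and Silverstein \cite{CPS} for elliptical samples, and by Alouini and Kammoun \cite{AK} for a high-rank Gaussian signal in elliptical noise. Later works have widened the data models and made the results non-asymptotic \cite{LC,RKN}. These results describe what a given estimator does. They leave open the question behind the use of robust methods: how much accuracy must be lost because the noise is not Gaussian? In Huber's terms \cite{Huber}, which noise is least favourable?

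For a location parameter, Gaussian noise is the worst noise of a given covariance, by the Cram\'er--Rao inequality (see \cite{SB}). It is also the worst for transmitting a Gaussian input \cite{DC}. For a covariance parameter the corresponding statement is false: fourth moments enter, and heavy tails can reduce the Fisher information (Remark \ref{rem:one}).

We show that the statement becomes true in the random matrix regime, for every noise distribution and every prior. We prove it for the ``less noisy'' order of K\"orner and Marton \cite{KM} and then deduce it for minimax risks. In the model of \cite{AK}, this means that heavy tails cost nothing to leading order, even when their law is unknown.

The closest results we know concern special noises and special signals. At fixed rank and with independent noise entries, the Fisher information of an entry governs the problem, so Gaussian noise is the hardest \cite{PWBM}. Unequal noise levels at fixed rank are treated in \cite{HYFB,BR}. At rank proportional to $N$, the recent works \cite{HCMZY,YD} analyse particular estimators of a rotationally invariant matrix under independent entrywise noise.

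Our results concern statistical limits. The estimators come from Bayes rules, and we do not prove that they can be computed in polynomial time. The error terms are additive, so the results are informative for high-rank problems, where the risk does not vanish.

{\it Notations:} $\|\cdot\|$ is the Euclidean or spectral norm, $\|\cdot\|_F$ the Frobenius norm, and $\preceq$ the positive semidefinite order. Mutual information, differential entropy and discrete entropy are written $\MI$, $h$ and $H$. The letter $g$ denotes a $\CN(0,I_N)$ vector independent of everything else. Constants $C$ depend only on the constants in the assumptions.

\section{Assumptions and Main results}

We observe $Y=(y_1,\dots,y_n)$, where
$$
y_i=A_Ns_i+z_i\in\mathbb{C}^N,\qquad B=A_NA_N^*.
$$

\begin{assumption}\label{ass:regime}
The ratio $c_N=N/n$ satisfies $c_N\ge c_->0$.
\end{assumption}

\begin{assumption}\label{ass:signal}
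The $s_i$ are independent standard complex Gaussian vectors, and $\|B\|\le\beta$.
\end{assumption}

\begin{assumption}\label{ass:noise}
The $z_i$ are independent of one another and of the signal. They satisfy $\E z_iz_i^*\preceq\Sigma$, where $\sigma_-I\preceq\Sigma\preceq\sigma_+I$ and $\sigma_->0$.
\end{assumption}

We write $Y^G$ for the observations when $z_i\sim\CN(0,\Sigma)$. In statements about information, $B$ is random with an arbitrary prior. A \emph{feature} is any random variable $R$ that is conditionally independent of all snapshots given $B$. Examples are $B$ itself, its signal subspace, and a noisy measurement of $B$.

\begin{theorem}[Gaussian noise is the least informative]\label{th:info}
Let Assumptions \ref{ass:regime}--\ref{ass:noise} hold. For every prior and every feature $R$,
$$
\MI(R;Y)\ \ge\ \MI(R;Y^G)-CN^{15/8}.
$$
\end{theorem}

In high-rank problems, the natural order of $\MI(B;Y^G)$ is $N^2$.

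\begin{remark}\label{rem:one}
There is no such ordering in dimension one. Let $B=b$ and $z=\sqrt{\tau}\,g$, where $\tau=1\pm a$ with equal probabilities and is not observed. Expanding the density in $a$ shows that the Fisher information about $b$ is
$$
(b+1)^{-2}-2a^2(b+1)^{-4}+O(a^4).
$$
For small $a\neq0$ this is below its Gaussian value.
\end{remark}

We turn to estimation, with identically distributed noise vectors. For a set $\mathcal B$ of matrices satisfying $0\preceq B\preceq\beta I$ and a set $\mathcal P$ of noise laws, define
$$
r_n(\mathcal B,\mathcal P)=\inf_{\hat B}\ \sup_{B\in\mathcal B,\ P\in\mathcal P}\ \frac1N\E\|\hat B(y_1,\dots,y_n)-B\|_F^2 .
$$
Let $\mathcal E(\sigma^2)$ be the set of all elliptical laws $z=\sqrt\tau\,w$, where $w$ is uniform on the sphere of radius $\sqrt N$ and $\tau\ge0$ is independent of $w$ with $\E\tau\le\sigma^2$. Equivalently, these are the unitarily invariant laws with $\E zz^*\preceq\sigma^2I$.

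\begin{theorem}[Minimax risk]\label{th:minimax}
Let Assumptions \ref{ass:regime} and \ref{ass:signal} hold, and put $n^+=n+\lceil N^{31/32}\rceil$.
\begin{enumerate}[i)]
\item For every $\mathcal B$ and every law $P$ satisfying Assumption \ref{ass:noise},
$$
r_{n^+}(\mathcal B,\{P\})\le r_n(\mathcal B,\{\CN(0,\Sigma)\})+CN^{-1/192}.
$$
\item Let $\sigma_-\le\sigma^2\le\sigma_+$. If all matrices in $\mathcal B$ have the same trace, then
$$
r_{n^+}(\mathcal B,\mathcal E(\sigma^2))\le r_n(\mathcal B,\{\CN(0,\sigma^2I)\})+CN^{-1/192}.
$$
\end{enumerate}
\end{theorem}

Since $\CN(0,\sigma^2I)\in\mathcal E(\sigma^2)$, the minimax risk over $\mathcal E(\sigma^2)$ is at least the Gaussian one at every sample size. Part ii) is therefore sharp. Some condition on the trace is needed, because a multiple of the identity can be moved between the signal and an unknown noise.

\begin{corollary}\label{cor:LP}
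Let $c_N\to c\in(0,1)$. Let $\mathcal B_N$ be as in Theorem \ref{th:minimax}-ii), and assume that the spectral distributions of its elements converge uniformly to $\mu$. Let $F$ be the limiting spectral distribution of $\frac1n\sum_i y_iy_i^*$ in $\CN(0,\sigma^2I)$ noise, and set
$$
m_F(\lambda)=\lim_{\epsilon\downarrow0}\int\frac{dF(x)}{x-\lambda-\mathrm i\epsilon},\qquad
\delta(\lambda)=\frac{\lambda}{|1-c-c\lambda m_F(\lambda)|^2}.
$$
Then
$$
\limsup_N r_n(\mathcal B_N,\mathcal E(\sigma^2))\le\int(b+\sigma^2)^2\mu(db)-\int\delta^2\,dF .
$$
The same bound holds for $r_n(\mathcal B_N,\{P_N\})$, for any laws $P_N$ with $\E zz^*\preceq\sigma^2I$.
\end{corollary}

\begin{proof}
Let $S$ be the sample covariance matrix of $n-\lceil N^{31/32}\rceil$ snapshots in Gaussian noise, and let $p$ be a real polynomial. By \cite[Theorem 4]{LP}, $\frac1N\tr(B+\sigma^2I)p(S)\to\int p\,\delta\,dF$ almost surely, along any sequence $B\in\mathcal B_N$. All moments of $\|S\|$ are bounded. Hence the risk of $p(S)-\sigma^2I$ tends, uniformly on $\mathcal B_N$, to the stated bound plus $\int(p-\delta)^2dF$. Apply Theorem \ref{th:minimax} and let $p\to\delta$ in $L^2(F)$.
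\end{proof}

For compound-Gaussian noise we can compare any two texture laws. Let $\nu$ be a probability measure on $[\tau_-,\infty]$, where $\tau_->0$. Let $Y^\nu$ consist of i.i.d.\ textures $\tau_i\sim\nu$ together with the snapshots in noise $z_i=\sqrt{\tau_i}\,g_i$. The value $\tau_i=\infty$ means that snapshot $i$ is missing, which allows different sample sizes to be compared. Define
$$
\kappa_\nu(x)=\int\frac{\nu(dt)}{(x+t)^2}.
$$

\begin{theorem}[Comparison of textures]\label{th:order}
Let Assumptions \ref{ass:regime} and \ref{ass:signal} hold.
\begin{enumerate}[i)]
\item If $\kappa_{\nu_1}\ge\kappa_{\nu_0}$ on $[0,\beta]$, then for every prior and every feature,
$$
\MI(R;Y^{\nu_1})\ge \MI(R;Y^{\nu_0})-CN^{15/8},
$$
where $C$ depends only on $c_-,\beta,\tau_-$.
\item If the condition in i) fails and $c_N\to c<\infty$, then there are priors for which
$$
\liminf_N N^{-2}\big[\MI(B;Y^{\nu_0})-\MI(B;Y^{\nu_1})\big]>0.
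$$
\end{enumerate}
\end{theorem}

The law $q\delta_t+(1-q)\delta_\infty$ describes about $qn$ snapshots in white Gaussian noise of power $t$. For this law, $\kappa^{-1/2}$ is the line $(x+t)/\sqrt q$.

\begin{corollary}\label{cor:sandwich}
If $\nu\ne\delta_\infty$, then $\kappa_\nu^{-1/2}$ is concave on $[0,\beta]$. Its chord and its tangents have the form $(x+t)/\sqrt q$ with $q\le1$ and $t\ge\tau_-$. In the sense of Theorem \ref{th:order}-i), $Y^\nu$ is at least as informative as the Gaussian problem of any tangent, and at most as informative as that of the chord.
\end{corollary}

\begin{proof}
Power means of exponent $-2$ are concave. Put $a_k=\int(x+t)^{-k}\nu(dt)$. The tangent at $x$ has $q=a_2^3/a_3^2$, which is at most $1$ by Jensen's inequality, and $t=a_2/a_3-x\ge\tau_-$. The chord meets the tangent at $0$ at $x=0$, and its slope lies between $1$ and the slope of that tangent. It therefore also has $q\le 1$ and $t\ge\tau_-$. Now apply Theorem \ref{th:order}-i).
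\end{proof}

\section{Numerical analysis}

We evaluate these comparisons for $\beta=1$ and $\nu=\frac12\delta_{1/2}+\frac12\delta_{3/2}$, which has mean one. On $[0,1]$ we have $(x+1)^2\kappa_\nu(x)\ge272/225$. Thus $0.83\,n$ snapshots in this noise are asymptotically at least as informative as $n$ snapshots in Gaussian noise of the same power, for every prior.

The tangent at $x=1/2$ gives $(q,t)\approx(0.772,0.611)$, and the chord gives $(q,t)\approx(0.759,0.584)$. The ratio of the two corresponding functions $\kappa$ is at most $1.076$. So a single white Gaussian problem determines the value of these data to within $8\%$ of the sample size.

\section{Proofs}

\subsection{Heuristic Analysis}

We replace the noise in one snapshot at a time, conditioning on all the other snapshots. Let $\bar B$ be the posterior mean of $B$, and let $\tilde B$ be the posterior mean when $R$ is also known.

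A snapshot has $N$ coordinates while $B$ has $N^2$, so one snapshot should hardly move the posterior mean of a bounded matrix. In Gaussian noise, its conditional law is then almost Gaussian, and it carries about
$$
\log\det(\bar B+\Sigma)-\E\log\det(\tilde B+\Sigma)
$$
nats on $R$. For any other noise, the information is an integral of the squared difference of two score functions. We bound this from below by testing against the difference of the two \emph{Gaussian} scores. This produces the same log-determinant together with a cross term. If posterior means are stable, Gaussian integration by parts in the signal evaluates the cross term, and the Cram\'er--Rao inequality gives it the right sign.

Stability is obtained by revealing $o(N)$ noiseless signal vectors. This is a version of the pinning method of \cite{Montanari,CKPZ}.

\subsection{Rigorous Proofs}

\subsubsection{Preliminary Results}

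For a random vector $y$, put $y_t=y+\sqrt t\,g$. Its score $\rho_t$, the derivative $W_t$ of the score, and the Fisher matrix $J_t$ are defined in Lemma \ref{lem:heat}, which lists the identities we use. We omit the index $t$ on these three objects.

Let $(B,R,O)$ be random, with $0\preceq B\preceq(\beta+1)I$. Given these variables, let $x,\xi_1,\xi_2,\dots$ be i.i.d.\ $\CN(0,B)$. Let $y=x+z$, with $z$ independent of all of the above. Set
$$
\F_j=\sigma(O,\xi_1,\dots,\xi_j),\qquad \bar B_j=\E[B|\F_j],\qquad \tilde B_j=\E[B|\F_j,R],
$$
$$
\mathcal G_j=\E\big[\log\det(\bar B_j+\Sigma)-\log\det(\tilde B_j+\Sigma)\big].
$$
For an integer $L\ge1$, let $\Av$ denote the average over $j\in\{0,\dots,L^2-1\}$.

The first lemma bounds entropy through a Stein kernel, an idea taken from \cite{NPS}.

\begin{lemma}\label{lem:gauss}
If $z\sim\CN(0,\Sigma)$, then $\Av|\MI(R;y|\F_j)-\mathcal G_j|\le CN/L$. The constant does not depend on $\sigma_+$.
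\end{lemma}

\begin{proof}
Condition on $(\F_j,R)$ and multiply $y$ by $(\tilde B_j+\Sigma)^{-1/2}$. The new $y$ has covariance $I$. Given $B$, it is $\CN(0,I+D)$, where $D$ is the correspondingly transformed matrix $B-\tilde B_j$. It contains an independent Gaussian component of covariance $C^{-1}I$.

Put $s=1+t$. Gaussian integration by parts given $B$ yields
$$
N=\E\rho^*y_t=\E\tr W(sI+D)=s\tr J+\E\tr\big(W\,\E[D|x]\big).
$$
By Lemma \ref{lem:heat} and the Cauchy--Schwarz inequality,
$$
0\le N\log(\pi e)-h(y)=\int_0^\infty\Big(\tr J-\frac Ns\Big)dt\le C\sqrt N\,\big(\E\|\E[D|x]\|_F^2\big)^{1/2}.
$$
The vector $x$ has the same conditional law as $\xi_{j+1}$. Returning to the original coordinates and removing the conditioning, we get
$$
0\le\E\log\det\big(\pi e(\tilde B_j+\Sigma)\big)-h(y|\F_j,R)\le C\sqrt N\big(\E\|\tilde B_{j+1}-\tilde B_j\|_F^2\big)^{1/2}.
$$
The squared martingale increments sum to at most $CN$, so the average of the right side is at most $CN/L$. The same bound holds without $R$. Subtracting the two entropies proves the lemma.
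\end{proof}

The next result is the main step.

\begin{proposition}\label{prop:key}
Assume that $B\succeq\eta I$ with $0<\eta\le1$, and that $\E zz^*=\Sigma$. Then
$$
\Av\big[\MI(R;y|\F_j)-\mathcal G_j\big]\ge-CN/\sqrt{\eta L}.
$$
\end{proposition}

\begin{proof}
Condition on $\F_j$ and apply $(\bar B_j+\Sigma)^{-1/2}$ to all vectors, keeping the same letters for the transformed objects. Then $\bar B_j+\Sigma=I$ and $B\succeq C^{-1}\eta I$. Put $\Delta=\tilde B_j-\bar B_j$ and $s=1+t$. We have
$$
\E\Delta=0,\qquad \E y_ty_t^*=sI,\qquad \E[y_ty_t^*|R]=sI+\Delta\succeq C^{-1}sI .
$$
Define
$$
T=(sI+\Delta)^{-1}-s^{-1}I,\qquad \Theta=\E T,\qquad T^\circ=T-\Theta .
$$
Since $T=-s^{-1}(sI+\Delta)^{-1}\Delta=-s^{-2}\Delta+s^{-2}(sI+\Delta)^{-1}\Delta^2$, we obtain
\begin{equation}\label{eq:algebra}
\Theta\succeq0,\qquad \E\,T(sI+\Delta)T=\Theta,\qquad \E\,T^\circ B=\E\,T\Delta=-s\Theta .
\end{equation}
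The last identity uses that $T$ is a function of $R$.

Let $\rho'$ be the score of $y_t$ given $R$. Then $\E\rho'^*Ty_t=\tr\Theta$, and $\E\|Ty_t\|^2=\tr\Theta$ by \eqref{eq:algebra}. Expanding $\E\|\rho'-\rho-Ty_t\|^2\ge0$ gives
\begin{equation}\label{eq:test}
\E\|\rho'-\rho\|^2\ge\tr\Theta-2\re\E\rho^*Ty_t .
\end{equation}
With $z_t=z+\sqrt t\,g$, split the cross term as
$$
\E\rho^*Ty_t=\tr\Theta+\E\rho^*T^\circ x+\E\rho^*T^\circ z_t .
$$
For a random matrix $F$, write $e(F)^2=\E\|\E[F|x]-\E F\|_F^2$.

The vector $z_t$ is independent of $(x,B,R)$ and satisfies $\E z_tz_t^*\preceq sI$. The score $\rho$ is a function of $x+z_t$. Therefore
$$
|\E\rho^*T^\circ z_t|=\big|\E\rho^*\,\E[T^\circ|x]\,z_t\big|\le(s\tr J)^{1/2}e(T).
$$

Next, integrate by parts in $x$, given $(B,R,z_t)$. This gives $\E\rho^*T^\circ x=\E\tr(WT^\circ B)$. The matrix $W$ is a function of $x+z_t$ and has mean $J$. By \eqref{eq:algebra},
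$$
\big|\E\rho^*T^\circ x+s\tr(J\Theta)\big|\le\big(\E\|W\|_F^2\big)^{1/2}e(T^\circ B).
$$
The Cram\'er--Rao inequality $sJ\succeq I$ and $\Theta\succeq0$ imply $\tr\Theta-s\tr(J\Theta)\le0$. Hence \eqref{eq:test} becomes
\begin{equation}\label{eq:fisher}
\E\|\rho'-\rho\|^2\ge\tr\Theta-2(s\tr J)^{1/2}e(T)-2\big(\E\|W\|_F^2\big)^{1/2}e(T^\circ B).
\end{equation}

Integrate over $t>0$. The left side contributes at most $\MI(R;y)$, and
$$
\int_0^\infty\tr\Theta\,dt=-\E\log\det(I+\Delta),
$$
whose mean over $\F_j$ is $\mathcal G_j$. For the error terms, Lemma \ref{lem:heat} gives
$$
s\tr J\le CN/\eta,\qquad \int_0^\infty\E\|W\|_F^2\,dt\le CN/\eta .
$$
Also $e(T^\circ B)\le e(TB)+Cs^{-2}e(B)$.

Regard the transformed matrices $s^2T$, $s^2TB$ and $B$ as functions of the original $(B,\bar B_j,\tilde B_j)$. They are bounded in spectral norm and Lipschitz in $(\bar B_j,\tilde B_j)$ for the Frobenius norm, uniformly in $t$. Lemma \ref{lem:pin} therefore gives
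$$
\Av\E\big[e(T)^2+e(T^\circ B)^2\big]\le Cs^{-4}N/L .
$$
By Cauchy--Schwarz, the averaged and integrated error terms in \eqref{eq:fisher} are at most $CN/\sqrt{\eta L}$.
\end{proof}

A change of $o(N^2)$ in information can still change the risk. To exclude this, we show that a weak feature becomes useless after $o(N)$ further snapshots.

\begin{lemma}\label{lem:cheap}
Let $(B,P)$ be random, where $0\preceq B\preceq\beta I$ and $P$ is a noise law with $\E zz^*\preceq CI$. Assume that either
\begin{enumerate}[a)]
\item $P$ is deterministic, or
\item $P$ is unitarily invariant and $\tr B$ is deterministic.
\end{enumerate}
Let $\mathcal H_k$ be generated by the first $n+k$ snapshots, let $R$ be a feature, and put $\Delta_k=\E[B|\mathcal H_k,R]-\E[B|\mathcal H_k]$. For $m\ge1$ and $1\le u\le N^{1/3}$,
$$
\frac1m\sum_{k=0}^{m-1}\frac{\E\|\Delta_k\|_F^2}{N}\le C\left(u\sqrt{\frac{\MI(R;B)}{mN}}+\sqrt{\frac um}+\frac1{\sqrt u}\right).
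$$
\end{lemma}

\begin{proof}
We may generate $R$ from $B$ independently of $P$. Condition on $\mathcal H_k$, write $\Delta=\Delta_k$, and let $y=x+z$ be the next snapshot. Put
$$
\hat y=\E[y|y_t],\qquad \zeta=y-\hat y,\qquad \Gamma=\Cov(y|y_t).
$$
Let $\rho'$ be the score of $y_t$ given $R$. Brackets $\langle\cdot\rangle$ denote averages over $t\in[u,2u]$.

{\it Step 1: an identity.} We have $t\rho=\zeta+\sqrt t\,g$, $t^2W=tI-\Gamma$ and $\E\Delta=0$. Integration by parts gives
$$
\sqrt t\,\E g^*\Delta\zeta=-\E\tr\Delta\Gamma,\qquad t^2\E\rho'^*\Delta\rho=t^2\E\tr\Delta W=-\E\tr\Delta\Gamma .
$$
The first identity yields $t^2\E\rho^*\Delta\rho=\E\zeta^*\Delta\zeta-2\E\tr\Delta\Gamma$. Hence
\begin{equation}\label{eq:identity}
\E\zeta^*\Delta\zeta=\E\tr\Delta\Gamma-t^2\E(\rho'-\rho)^*\Delta\rho .
\end{equation}
By Lemma \ref{lem:heat}, $\langle\E\|\Gamma\|_F^2\rangle\le CuN$, $\langle\E\|\rho'-\rho\|^2\rangle\le \MI(R;y)/u$ and $\E\|\rho\|^2\le N/t$. Therefore
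\begin{equation}\label{eq:upper}
\langle|\E\zeta^*\Delta\zeta|\rangle\le C\big(uN\,\E\|\E[\Delta|y]\|_F^2\big)^{1/2}+Cu\big(N\,\MI(R;y)\big)^{1/2}.
\end{equation}

{\it Step 2: $\hat y$ hardly depends on the signal.} Given $B$, let $x'\sim\CN(0,\beta I-B)$ be independent of the rest. Then $G=x+x'+\sqrt t\,g$ is $\CN(0,(t+\beta)I)$ and is independent of $(B,P,R,z)$. Put $v=\E[z|z+G,P]$. We claim that
\begin{equation}\label{eq:close}
\langle\E\|\hat y-v\|^2\rangle\le CN/u .
\end{equation}

We first bound the information in $y_u$. In case a), compare the law of $y_u$ given $B$ with that of $z+\sqrt u\,g$. Their relative entropy is at most that of $\CN(0,B+uI)$ with respect to $\CN(0,uI)$, hence at most $CN/u^2$. In case b), condition also on $\|z\|$, and use as reference the same law with the radius rounded down to an integer. Rounding adds at most $1/u$. Mixing the references over the rounded radius adds at most $H(\lfloor\|z\|\rfloor)\le C\log(2N)$. Since $u\le N^{1/3}$, in both cases
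$$
\MI(B,P;y_u)\le CN/u^2 .
$$
By Lemma \ref{lem:heat}, it follows that $\langle\E\|\hat y-\E[y|y_t,B,P]\|^2\rangle\le CN/u$.

The vector $\E[x|y_t,B,P]$ equals $B$ times the conditional score, so its mean square is at most $\beta^2N/t$. For the noise, let $M(t)$ be the minimum mean square error for estimating $z$ from $(z+\sqrt t\,g,P)$. This function is increasing and bounded by $CN$. Given $(B,P)$, the sequence $z\to z+\sqrt t\,g\to y_t\to z+G$ is a Markov chain. Thus
$$
\E\|\E[z|y_t,B,P]-v\|^2\le M(t+\beta)-M(t),
$$
and the average of the right side is at most $CN/u$. These three estimates prove \eqref{eq:close}.

{\it Step 3: conclusion.} Write $\zeta=x+(z-v)+(v-\hat y)$. Each term has mean square at most $CN$, and
$$
\E x^*\Delta x=\E\tr\Delta B=\E\|\Delta\|_F^2 .
$$
Moreover $\E(z-v)^*\Delta(z-v)=0$. In case a), this holds because $z-v$ is independent of $\Delta$. In case b), $z-v$ is unitarily invariant given $(B,P,R)$, and $\tr\Delta=0$.

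Finally, $\E[x|G,z,B,P,R]=BG/(t+\beta)$, so $|\E x^*\Delta(z-v)|\le CN/\sqrt t$. Together with \eqref{eq:close}, this gives
$$
\E\|\Delta\|_F^2\le\langle|\E\zeta^*\Delta\zeta|\rangle+CN/\sqrt u .
$$
Insert \eqref{eq:upper}, remove the conditioning, and average over $k$. The conditional informations sum to at most $\MI(R;B)$. The matrix $\E[\Delta_k|\mathcal H_{k+1}]$ is the increment of the martingale $\E[B|\mathcal H_k]$ minus a conditional expectation of the increment of $\E[B|\mathcal H_k,R]$. Its mean squares therefore sum to at most $CN$. The lemma follows by Cauchy--Schwarz.
\end{proof}

\subsubsection{Proof of the Main Theorems}

From now on, $\eta=N^{-1/8}$ and $L=\lceil N^{3/8}\rceil$. The notation $Y_\eta$ means that independent $\CN(0,\eta I)$ noise has been added to every snapshot of $Y$.

\medskip
\noindent{\bf Proof of Theorem \ref{th:info}.}
By data processing, it suffices to prove
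\begin{equation}\label{eq:floor}
\MI(R;Y_\eta)\ge \MI(R;Y^G)-CN^{15/8}.
\end{equation}
Adding further independent Gaussian noise only decreases the left side, so we may assume that $\E z_iz_i^*=\Sigma$. We regard $B+\eta I$ as the signal covariance, and let $\xi_1,\xi_2,\dots$ be noiseless samples of this signal.

Replace the snapshots of $Y_\eta^G$ by those of $Y_\eta$ one at a time, keeping $\xi_1,\dots,\xi_j$ among the observations. By the chain rule, a replacement changes the information on $R$ by
$$
\MI(R;y|\F_j)-\MI(R;y^G|\F_j),
$$
where $O$ consists of the other $n-1$ snapshots. Lemma \ref{lem:gauss} and Proposition \ref{prop:key} involve the same $\mathcal G_j$. Hence
$$
\Av\big[\MI(R;Y_\eta,\xi_1,\dots,\xi_j)-\MI(R;Y^G_\eta,\xi_1,\dots,\xi_j)\big]\ge-CnN/\sqrt{\eta L}.
$$
The extra samples carry at most $L^2N\log(1+\beta/\eta)$ nats on $B$. Removing them changes each information by at most this amount.

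Finally, $h(Y^G_\eta)\ge h(Y^G)$, and Lemma \ref{lem:heat} gives
$$
\MI(R;Y^G)-\MI(R;Y^G_\eta)\le h(Y^G_\eta|R)-h(Y^G|R)\le nN\eta/\sigma_- .
$$
All three errors are $O(N^{15/8})$, which proves \eqref{eq:floor}.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:minimax}.}
{\it Step 1: reduction to priors.} Let the estimator first add $\CN(0,\eta I)$ noise to all $n^+$ snapshots. This randomization can be removed at the end by convexity of the loss. All laws of the data now have Lebesgue densities.

The estimators with values in $\{0\preceq B\preceq\beta I\}$ form a convex weak-$*$ compact subset of $L^\infty$, on which every risk is convex and lower semicontinuous. The Bayes risk of a fixed estimator is affine in the prior. By the minimax theorem \cite{Fan}, the minimax risk is the supremum of the Bayes risks over finitely supported priors on $(B,P)$. Fix such a prior.

{\it Step 2: an unknown elliptical law.} In case i), \eqref{eq:floor} holds for the first $n$ snapshots. We show that it also holds in case ii), where $P$ may be correlated with $B$.

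For $1\le k\le N$, round the probability $P(\lfloor\|z\|\rfloor=k)$ down to a multiple of $N^{-2}$. Give this mass to the uniform law on the sphere of radius $k$, and put the remaining mass at zero. The resulting law $\bar P$ belongs to $\mathcal E(\sigma^2)$ and has at most $(N^2+1)^N$ possible values.

We can couple $z_i\sim P$ with $\bar z_i\sim\bar P$ so that $\|z_i-\bar z_i\|\le1$, except on an event of probability at most $(1+\sigma^2)/N$ on which $\bar z_i=0$. Let $\mathcal S$ be the set of exceptional indices, and let $\bar Y_\eta$ be the data with noises $\bar z_i$. Then
$$
\E|\mathcal S|\le C,\qquad H(\mathcal S)+H(\bar P)\le CN\log(2N).
$$
Conditioning on a discrete variable changes a mutual information by at most the entropy of that variable.

Condition on $\mathcal S$ and discard the exceptional snapshots of $Y_\eta$. By Lemma \ref{lem:perturb}, replacing the remaining snapshots by those of $\bar Y_\eta$ changes the information by at most $4n\sqrt{N/\eta}$. Restoring the exceptional snapshots of $\bar Y_\eta$ adds at most $\E|\mathcal S|\,N\log(1+\beta/\eta)$. Therefore
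$$
\MI(R;Y_\eta)\ge \MI(R;\bar Y_\eta)-CN^{15/8}.
$$
Given $\bar P$, the $\bar z_i$ are i.i.d.\ and independent of $(B,R)$. Apply \eqref{eq:floor} conditionally on $\bar P$, and remove the conditioning at a cost of $2H(\bar P)$. This proves \eqref{eq:floor} in case ii).

{\it Step 3: from information to risk.} Take $R=\sqrt\epsilon\,B+X$, where $\epsilon=N^{-1/16}$ and $X$ is an independent Hermitian matrix with density proportional to $\exp(-\frac N2\tr X^2)$. For an observation $O$, write $\mathsf m(O)=\frac1N\E\|B-\E[B|O]\|_F^2$.

In a real Gaussian channel, the derivative of the information in the signal-to-noise ratio is half the minimum mean square error \cite{GSV}. Thus, for $O$ independent of $X$,
$$
\tfrac12\epsilon N^2\,\mathsf m(O,R)\le \MI(B;R|O)=\MI(B;R)-\MI(R;O)\le\tfrac12\epsilon N^2\,\mathsf m(O).
$$
With \eqref{eq:floor}, this gives
$$
\mathsf m(Y_\eta,R)\le\mathsf m(Y^G)+CN^{-1/16}.
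$$
It also gives $\MI(B;R)\le C\epsilon N^2$.

Apply Lemma \ref{lem:cheap} with $m=\lceil N^{31/32}\rceil$ and $u=N^{1/96}$, counting the added Gaussian vector as part of the noise. For some $k<m$ we have $\frac1N\E\|\Delta_k\|_F^2\le CN^{-1/192}$. Consequently
$$
\mathsf m(\mathcal H_m)\le\mathsf m(\mathcal H_k)=\mathsf m(\mathcal H_k,R)+\tfrac1N\E\|\Delta_k\|_F^2\le\mathsf m(Y^G)+CN^{-1/192}.
$$
The Bayes risk $\mathsf m(Y^G)$ is at most the Gaussian minimax risk. Step 1 completes the proof.\qed

\medskip
\noindent{\bf Proof of Theorem \ref{th:order}.}
Put $f_\nu(x)=\int\log(1+x/t)\,\nu(dt)$, so that $f_\nu''=-\kappa_\nu$. Apply Lemma \ref{lem:gauss} with signal covariance $B+\frac{\tau_-}2I$ and noise covariance $(t-\frac{\tau_-}2)I$, and integrate over $t\sim\nu$. With $\bar B_j,\tilde B_j$ denoting the posterior means of $B$ itself, one snapshot and its texture satisfy
\begin{equation}\label{eq:texture}
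\Av\Big|\MI(R;y,\tau|\F_j)-\E\big[\tr f_\nu(\bar B_j)-\tr f_\nu(\tilde B_j)\big]\Big|\le CN/L .
\end{equation}

In case i), the function $f=f_{\nu_1}-f_{\nu_0}$ is concave on $[0,\beta]$, so $B\mapsto\tr f(B)$ is concave. Since $\bar B_j=\E[\tilde B_j|\F_j]$, we have $\E\tr f(\bar B_j)\ge\E\tr f(\tilde B_j)$. Replace the snapshots one at a time, as in the proof of Theorem \ref{th:info}. The total error is at most $CnN/L+CL^2N\le CN^{15/8}$.

In case ii), choose $x_0\in(0,\beta)$ with $\kappa_{\nu_1}(x_0)<\kappa_{\nu_0}(x_0)$. Take $B=x_0I+aUDU^*$, where $a>0$ is small and $U$ is Haar distributed. Here $D$ is diagonal and traceless with entries $\pm1$, and with one zero entry if $N$ is odd. The Gaussian maximum entropy bound gives, for $\nu=\nu_0,\nu_1$,
\begin{equation}\label{eq:maxent}
\MI(B;Y^\nu)\le n\,\E\big[\tr f_\nu(x_0I)-\tr f_\nu(B)\big]\le\tfrac12nNa^2\big(\kappa_\nu(x_0)+Ca\big).
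\end{equation}

A $1$-Lipschitz function of $U$, for the Frobenius norm, is sub-Gaussian with variance parameter $C/N$ \cite{MM}. Hence, for Hermitian $V$,
$$
\log\E\exp\tr V(B-x_0I)\le Ca^2\|V\|_F^2/N .
$$
Let $O$ be any initial segment of $Y^{\nu_0}$. The Gibbs variational inequality, applied to the posterior and optimized in $V$, gives
$$
\E\|\bar B_j-x_0I\|_F^2\le Ca^2\,\MI(B;\F_j)/N\le Ca^4N+o(N),
$$
where the second step uses \eqref{eq:maxent}. Therefore $\E\|B-\bar B_j\|_F^2\ge a^2N(1-Ca^2)-o(N)$.

On $[x_0-a,x_0+a]$ we have $f_{\nu_0}''\le-\kappa_{\nu_0}(x_0)+Ca$. Sum \eqref{eq:texture} over the snapshots with $R=B$, and use this strong concavity:
$$
\MI(B;Y^{\nu_0})\ge\Av \MI(B;Y^{\nu_0}|\xi_1,\dots,\xi_j)\ge\tfrac12nNa^2\big(\kappa_{\nu_0}(x_0)-Ca\big)-o(N^2).
$$
Comparing with \eqref{eq:maxent} for $\nu_1$ proves ii) once $a$ is small enough.\qed

\appendix
\section{Technical Lemmas}

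We write $\partial_a,\bar\partial_a$ for the Wirtinger derivatives on $\mathbb C^N$, and $(\mathrm D\psi)_{ab}=\partial_b\psi_a$. For $x\sim\CN(0,B)$ and a fixed matrix $A$, Gaussian integration by parts reads
$$
\E\,\psi(x)^*Ax=\E\tr\big((\mathrm D\psi)^*AB\big).
$$

\begin{lemma}\label{lem:heat}
Let $\E\|y\|^2<\infty$, and let $p_t$ be the density of $y_t=y+\sqrt t\,g$. Put $\rho_t=-\bar\partial\log p_t$ and $W_t=\mathrm D\rho_t$, both evaluated at $y_t$, and $J_t=\E\rho_t\rho_t^*$. For $t>0$:
\begin{enumerate}[i)]
\item $t\rho_t=y_t-\E[y|y_t]$ and $t^2W_t=tI-\Cov(y|y_t)$.
\item $\E\rho_t^*\psi(y_t)=\E\tr\mathrm D\psi(y_t)$ when $\psi$ is smooth, $\psi(y_t)\in L^2$ and $\mathrm D\psi(y_t)\in L^1$. Moreover $\E W_t=J_t$ and $(\E y_ty_t^*)^{-1}\preceq J_t\preceq t^{-1}I$.
\item We have
\begin{gather*}
\frac d{dt}h(y_t)=\tr J_t,\qquad \frac d{dt}\tr J_t\le-\E\|W_t\|_F^2,\\
\frac d{dt}\E\|y-\E[y|y_t]\|^2\ge t^{-2}\,\E\|\Cov(y|y_t)\|_F^2 .
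\end{gather*}
\item If $\rho_t'$ is the score given $R$, then $\frac d{dt}\MI(R;y_t)=-\E\|\rho_t'-\rho_t\|^2$.
\item If $y$ has an independent additive $\CN(0,aI)$ component, then $J_t\preceq(t+a)^{-1}I$ and $\int_0^\infty\E\|W_t\|_F^2dt\le N/a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item i) follows by differentiating the Gaussian convolution. It can be rewritten as $\rho_t=t^{-1/2}\E[g|y_t]$ and $tW_t=I-\Cov(g|y_t)$. Hence $J_t\preceq t^{-1}I$, and $\rho_t,W_t$ have moments of all orders. This justifies the integrations by parts in ii) and in Section 4. The lower bound on $J_t$ follows from $\E\rho_ty_t^*=I$ by Cauchy--Schwarz.

The first two statements of iii) are the classical formulas for the first two derivatives of entropy along the heat flow (see \cite{Villani}). The exact second derivative is $-\E\|W_t\|_F^2-\E\|\partial\partial\log p_t\|_F^2$. For the third statement, differentiate $\E\|y-\E[y|y_t]\|^2=tN-t^2\tr J_t$; the result is at least $\E\|I-tW_t\|_F^2$.

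Item iv) follows from iii) and $\rho_t=\E[\rho'_t|y_t]$. For v), shift time by $a$ and integrate the second statement of iii).
\end{proof}

\begin{lemma}\label{lem:pin}
In the setting of Lemma \ref{lem:gauss}, let $F_j=\Phi(B,\bar B_j,\tilde B_j)$. Assume that $\|\Phi\|\le C$, and that $\Phi$ is $C$-Lipschitz in its last two arguments for the Frobenius norm. Then
$$
\Av\E\big\|\E[F_j|\F_{j+1}]-\E[F_j|\F_j]\big\|_F^2\le CN/L .
$$
\end{lemma}

\begin{proof}
The maps $\Pi_j=\E[\cdot|\F_{j+1}]-\E[\cdot|\F_j]$ are mutually orthogonal projections in $L^2$. Divide the indices into $L$ consecutive blocks of length $L$. For $j$ in the block starting at $a$,
$$
\E\|\Pi_jF_j\|_F^2\le2\E\|\Pi_jF_a\|_F^2+C\,\E\|\bar B_{a+L}-\bar B_a\|_F^2+C\,\E\|\tilde B_{a+L}-\tilde B_a\|_F^2 .
$$
The first term sums to at most $CN$ within each block. The other two terms are repeated $L$ times in each block, and they sum to at most $CN$ over the starting points $a$. The total is at most $CLN$. Divide by $L^2$.
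\end{proof}

The last lemma is a simple form of the Wasserstein continuity of entropy \cite{PW}.

\begin{lemma}\label{lem:perturb}
Let $V,D\in\mathbb C^d$ be random, with $\E\|V\|^2<\infty$ and $D$ bounded. Let $g\sim\CN(0,I_d)$ be independent of $(R,V,D)$. Then
$$
\big|\MI(R;V+D+\sqrt\eta\,g)-\MI(R;V+\sqrt\eta\,g)\big|\le4\big(d\,\E\|D\|^2/\eta\big)^{1/2}.
$$
\end{lemma}

\begin{proof}
Let $\rho$ be the score of $V+\theta D+\sqrt\eta\,g$. The derivative of the entropy of this vector in $\theta$ is $2\re\E\rho^*D$, and $\E\|\rho\|^2\le d/\eta$. The same holds conditionally on $R$. Integrate over $\theta\in[0,1]$ and subtract.
\end{proof}

\end{document}
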